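# A short proof that the non-random fluctuation in first-passage percolation diverges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima proved that in first-passage percolation on $\mathbb Z^d$ the mean passage time exceeds the time constant by at least $c(\log\log n)^{1/d}$, along a sequence of points approaching a flat direction of the limit shape. We give a short elementary proof. It yields the bound $c\log n$, applies to every asymptotic direction, and needs only a finite first moment.

## 1. Introduction

Let $d\ge2$. Give the edges of $\mathbb Z^d$ i.i.d. weights $\tau_e\ge0$ with law $F$ and mean $\mu<\infty$. Let $T(u,v)$ be the infimum of the total weights of lattice paths from $u$ to $v$. A path attaining the infimum is a *geodesic*. Write $[\,\cdot\,]$ for the coordinatewise floor and $|\cdot|$ for the Euclidean norm, and put
$$h(x)=\mathbb E\,T(0,x)\quad(x\in\mathbb Z^d),\qquad g(x)=\lim_{t\to\infty}\frac{h([tx])}{t}\quad(x\in\mathbb R^d).$$
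By subadditivity, the *time constant* $g$ is a seminorm with $g\le\mu|\cdot|_1$, and $g\le h\le\mu|\cdot|_1$ on $\mathbb Z^d$. Both functions are invariant under permutations and reflections of the coordinates. The difference $h-g\ge0$ is the *non-random fluctuation*.

Let $F^-$ be the infimum of the support of $F$. The law $F$ is *useful* if
$$\mathbb P(\tau_e=F^-)<\begin{cases}p_c(d)&\text{when }F^-=0,\\ \vec p_c(d)&\text{when }F^->0,\end{cases}$$
where $p_c$ and $\vec p_c$ are the critical probabilities of bond percolation and oriented bond percolation. A boundary point of the limit shape $\mathbb B=\{g\le1\}$ is *directionally flat* if it lies on the boundary of a Euclidean ball contained in $\mathbb B$.

### Previous results

The early lower bounds on $h-g$, due to Kesten [8] and to Auffinger, Damron and Hanson [1], were negative powers of the distance. Nakajima [9] proved that $h-g$ is bounded below by a positive constant on $\mathbb Z^d\setminus\{0\}$ when $F$ is non-degenerate. His main theorem is the following.

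**Theorem A** (Nakajima [9]). *Suppose that $F$ is useful and $\mathbb E[\tau_e^2(\log\tau_e)_+]<\infty$. Let $\xi\in\partial\mathbb B$ be directionally flat. Then there are $c>0$ and points $x_n\in\mathbb Z^d$ with $|x_n|_1=n$ and $x_n/|x_n|\to\xi/|\xi|$ such that, for all large $n$,*
$$h(x_n)-g(x_n)\ge c(\log\log n)^{1/d}.$$
*In particular, $\mathbb E|T(0,x_n)-g(x_n)|\to\infty$.*

The proof in [9] uses the sublinear variance theorem [2, 4]. It also resamples all the weights in a ball and analyses, case by case, how competing optimal paths can meet that ball. To my knowledge it is the only earlier proof of Theorem A.

There are two later results. Nakajima [10] adapted his argument to the rotationally invariant Euclidean model, where it gives $c\log\log|x|$ for all large $x$. Haßler [7] proved $h(x)-g(x)\ge c\sqrt{\log|x|_1}$ for all nonzero $x\in\mathbb Z^2$, for absolutely continuous laws with an exponential moment whose limit shape is not a polygon with at most 40 sides. His proof uses the quantitative planar midpoint theorem of Dembin, Elboim and Peled [5].

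### What is new

**Theorem 1.** *Suppose that $F$ is useful and has finite mean. There are $c,\rho_0>0$, depending only on $F$ and $d$, with the following property. Whenever $x\in\mathbb Z^d$ and $\rho_0\le\rho\le|x|_1$, there is $y\in\mathbb Z^d$ with*
$$|y|_1=|x|_1,\qquad |y-x|_1\le\rho,\qquad h(y)-g(y)\ge c\log\rho .$$

To deduce Theorem A, take any $\xi\ne0$. Choose a lattice point $x$ with $|x|_1=n$ within bounded distance of $n\xi/|\xi|_1$, and apply Theorem 1 with $\rho=\sqrt n$. The resulting points $x_n$ satisfy $|x_n|_1=n$, $x_n/|x_n|\to\xi/|\xi|$ and
$$\mathbb E|T(0,x_n)-g(x_n)|\ge h(x_n)-g(x_n)\ge\tfrac c2\log n .$$
So Theorem A holds with rate $\log n$, without flatness, and under a first moment condition. Like Theorem A, and unlike the planar result of [7], this is a bound at suitably chosen points rather than at every point.

The proof uses no variance or concentration bound for $T$, no regularity of the limit shape, and no case analysis of optimal paths. We condition on a single fast path of length $R\asymp\log\rho$, placed near the middle of a long journey. If $h-g$ were much smaller than $R$, this would lower the mean journey time by order $R$. The gain, averaged over a row of positions of the fast path, hardly changes when the row is shifted. But it cannot be large for many rows, because a geodesic visits only a small fraction of a two-dimensional set.

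Several ingredients have precedents. Comparing a journey with its two halves, and creating a fast region near the middle, are ideas of [9]. Fast segments appear in [10]. Shifting both endpoints and then counting the visits of one geodesic is an idea of Dembin, Elboim and Peled [6], related to the averaging trick of [2]. No result of these papers is used below.

### The one quoted result

Usefulness enters, as it does in [9], through a classical estimate of van den Berg and Kesten [3, Lemma 5.5]: *if $F$ is useful, there are $\delta,\beta>0$ such that*
$$\mathbb P\big(T(0,v)<(F^-+\delta)|v|_1\big)\le e^{-\beta|v|_1}\qquad\text{for all }v\in\mathbb Z^d.$$
We need only two immediate consequences. Taking $v=kx$ and letting $k\to\infty$ gives
$$g(x)\ge(F^-+\delta)|x|_1\qquad(x\in\mathbb Z^d).\tag{1}$$
Summing over $v$ gives
$$\mathbb E\,\#\{v:T(0,v)\le s\}<\infty\qquad\text{for every }s<\infty.\tag{2}$$
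Let $\chi$ be the expectation in (2) for $s=1$. By (2), all $T$-balls are almost surely finite, so geodesics exist. When there are several between two points, we take the first in a fixed enumeration of the self-avoiding paths.

In Sections 2–4, constants $C$ and the meaning of "large" depend only on $F$ and $d$. In intersections, paths are regarded as sets of vertices.

## 2. Geodesics are thin

**Lemma 2.** *Let $\gamma$ be the geodesic from $0$ to some $z\in\mathbb Z^d$, and let $L,M$ be positive integers. If $U\subset\mathbb Z^d$ has $\ell^1$-diameter at most $L$, then*
$$\mathbb E\,\#(\gamma\cap U)\le(\mu+\chi)\frac{\#U}{M}+2M^2L .$$

*Proof.* Fix $o\in U$. Call $u\in U$ *typical* if
$$T(o,u)\le ML\qquad\text{and}\qquad\#\{v:T(u,v)\le1\}\le M.$$
By Markov's inequality, each $u\in U$ is atypical with probability at most $(\mu+\chi)/M$.

For $u,v\in\gamma$ we have $T(u,v)=|T(0,u)-T(0,v)|$. By the first condition, the arrival times $T(0,u)$ of the typical vertices of $\gamma$ lie in an interval of length $2ML$. By the second, at most $M$ of these vertices arrive in any interval of length $1$. So $\gamma$ contains at most $2M^2L$ typical vertices. $\square$

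## 3. The main estimate

**Proposition 3.** *There is $c_1>0$ such that the following holds for all large integers $M$, with $N=M^8$. Let $x\in\mathbb Z^d$ satisfy $|x|_\infty>5N$. For $1\le i\le N$, let $y_i\in\mathbb Z^d$ have first coordinate $i$ and satisfy $|y_i|_\infty\le N$. Then*
$$\Delta:=\frac1N\sum_{i=1}^N\big[h(x+y_i)+h(x-y_i)-2g(x)\big]\ \ge\ c_1\log N .$$

*Proof.* Put $a=F^-+\delta/2$ and $q=\mathbb P(\tau_e\le a)>0$. Fix $\kappa>0$ with $\kappa\log(1/q)\le\frac12$, and let $R=\kappa\log M$. For large $M$ we have $1\le R\le N$.

Let $w$ be obtained by rounding each coordinate of $Rx/|x|_1$ towards zero, so that $|w|_1\le R$. Put $z=2x+w$ and $X=T(0,z)$. By (1),
$$\mathbb EX\ge g(z)\ge\Big(2+\frac R{|x|_1}\Big)g(x)-d\mu\ge2g(x)+(F^-+\delta)R-d\mu.\tag{3}$$

Fix a path $\pi$ from $0$ to $w$ with $|w|_1$ edges, and consider its translates
$$\pi_{ij}=\pi+x+y_i+je_2,\qquad1\le i\le N,\quad0\le j<M^3 .$$
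Let $A_{ij}$ be the event that every edge of $\pi_{ij}$ has weight at most $a$. These events all have probability
$$p=q^{|w|_1}\ge q^R\ge M^{-1/2}.$$
Define the average gain in row $j$ by
$$\phi_j=\frac1N\sum_{i=1}^N\big(\mathbb EX-\mathbb E[X\mid A_{ij}]\big)=\mathbb E[X(1-Z_j)],\qquad\text{where}\quad Z_j=\frac1{Np}\sum_{i=1}^N\mathbf 1_{A_{ij}}.$$

**Step 1: the gain in row $0$ is large unless $\Delta$ is large.** On $A_{i0}$ we have
$$X\le T(0,x+y_i)+aR+T(x+y_i+w,z).$$
Conditioning on $A_{i0}$ leaves the weights independent and makes each of them stochastically no larger. So it cannot increase the mean of a passage time. Since $z-(x+y_i+w)=x-y_i$, we get
$$\mathbb E[X\mid A_{i0}]\le h(x+y_i)+aR+h(x-y_i).$$
Averaging over $i$ and using (3),
$$\phi_0\ge\tfrac12\delta R-d\mu-\Delta.\tag{4}$$

**Step 2: all rows have nearly the same gain.** Let $X_j=T(je_2,z+je_2)$. By translation invariance, $\phi_0=\mathbb E[X_j(1-Z_j)]$. By the triangle inequality, $|X_j-X|\le W_j$, where $W_j$ is the total weight of the straight paths from $0$ to $je_2$ and from $z$ to $z+je_2$.

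These two paths lie within $\ell^\infty$-distance $2N$ of $0$ and of $2x$ respectively, while every $\pi_{ij}$ lies within $\ell^\infty$-distance $3N$ of $x$. Since $|x|_\infty>5N$, the variables $W_j$ and $Z_j$ are independent.

If $|i-i'|>R$, then $\pi_{ij}$ and $\pi_{i'j}$ are disjoint, as their first coordinates show. Hence $Z_j$, which has mean $1$, has variance at most $(2R+1)/(Np)\le 3R/(Np)$. Therefore
$$\phi_0-\phi_j=\mathbb E[(X_j-X)(1-Z_j)]\le\mathbb EW_j\cdot\mathbb E|1-Z_j|\le2\mu M^3\sqrt{\frac{3R}{Np}}\le\frac{4\mu R}{pM}.\tag{5}$$
The last inequality uses $N=M^8$ and $R/p\ge1$.

**Step 3: the average gain over all rows is small.** Let $\gamma$ be the geodesic from $0$ to $z$. Fix $i,j$, and let $X'$ be the passage time from $0$ to $z$ after the weights on $\pi_{ij}$ are replaced by independent copies $\tau'_e$. Then $X'$ has the law of $X$ and is independent of $A_{ij}$. Using $\gamma$ as a candidate path for $X'$ shows that $X'-X$ is at most the sum of $\tau'_e$ over the edges common to $\gamma$ and $\pi_{ij}$. This sum is nonnegative and $\tau'$ is independent of $\gamma$, so
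$$p\,\big(\mathbb EX-\mathbb E[X\mid A_{ij}]\big)=\mathbb E\big[(X'-X)\mathbf 1_{A_{ij}}\big]\le\mu\,\mathbb E\,\#(\gamma\cap\pi_{ij}).$$

The $NM^3$ points $x+y_i+je_2$ are distinct, and they form a set $U$ of $\ell^1$-diameter at most $3dN$. Since $\pi$ has at most $2R$ vertices, Lemma 2 gives
$$\sum_{i,j}\mathbb E\,\#(\gamma\cap\pi_{ij})=\sum_{u\in\pi}\mathbb E\,\#\big(\gamma\cap(U+u)\big)\le CRNM^2 .$$
Combining the last two displays,
$$\frac1{M^3}\sum_{0\le j<M^3}\phi_j\le\frac{CR}{pM}.\tag{6}$$

**Conclusion.** Average (5) over $j$ and add (6). For large $M$ this gives
$$\phi_0\le\frac{CR}{pM}\le\frac{C\kappa\log M}{\sqrt M}\le1 .$$
By (4), $\Delta\ge\frac12\delta\kappa\log M-d\mu-1$. This proves the proposition with $c_1=\delta\kappa/32$. $\square$

## 4. Proof of Theorem 1

It remains to find a segment near $x$ on which $g$ is almost affine. Convexity provides one.

By symmetry, assume that all coordinates of $x$ are nonnegative and that the second is the largest. It is then at least $\rho/d$. Let
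$$M=\lfloor\rho^{1/20}\rfloor,\qquad N=M^8,\qquad v=e_1-e_2.$$
For large $\rho$ we have $5N<N^2+N\le\rho/(2d)$ and $\log N\ge\frac13\log\rho$. So for $0\le s\le N^2+N$, the point $x+sv$ has nonnegative coordinates and satisfies
$$|x+sv|_1=|x|_1,\qquad|sv|_1\le\rho,\qquad|x+sv|_\infty>5N.\tag{7}$$

The function $\psi(s)=g(x+sv)$ is convex and $2\mu$-Lipschitz. By telescoping,
$$\sum_{k=1}^N\big[\psi(kN+N)+\psi(kN-N)-2\psi(kN)\big]=\big[\psi(N^2+N)-\psi(N^2)\big]-\big[\psi(N)-\psi(0)\big]\le4\mu N .$$
Choose $k$ whose summand is at most $4\mu$, and put $x'=x+kNv$. By convexity, $\psi(kN+i)+\psi(kN-i)$ is nondecreasing in $i\ge0$. Hence
$$g(x'+iv)+g(x'-iv)\le2g(x')+4\mu\qquad(1\le i\le N).$$
Proposition 3, applied at $x'$ with $y_i=iv$, gives some $i\in\{1,\dots,N\}$ with
$$h(x'+iv)+h(x'-iv)\ge2g(x')+c_1\log N .$$
Subtracting, one of the two points $y=x'\pm iv$ satisfies
$$h(y)-g(y)\ge\tfrac12c_1\log N-2\mu\ge\tfrac1{12}c_1\log\rho$$
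when $\rho$ is large. By (7), $|y|_1=|x|_1$ and $|y-x|_1\le\rho$. $\square$

## 5. The shape fluctuation

Nakajima also deduced that the set $G(t)=\{u\in\mathbb R^d:h([u])\le t\}$ deviates from $t\mathbb B$ by at least $c(\log\log t)^{1/d}$ in every cone around a directionally flat point. Proposition 3 gives this as well, with rate $\log t$.

**Corollary 4.** *Suppose that $F$ is useful and has finite mean, and let $\xi\in\partial\mathbb B$ be directionally flat. There are $c>0$ and, for all large $t$, points $u_t\notin G(t)$ such that $u_t/t\to\xi$ and*
$$\operatorname{dist}\big(u_t,\mathbb R^d\setminus t\mathbb B\big)\ge c\log t .$$

*Proof.* Here constants may also depend on $\xi$. Take a ball contained in $\mathbb B$ with $\xi$ on its boundary, and a vector $v$ tangent to the ball at $\xi$ with $|v|_\infty=1$. After permuting the coordinates and possibly replacing $v$ by $-v$, we may assume that $v_1=1$. The point $\xi+sv$ is within distance $Cs^2$ of the ball, so $g(\xi+sv)\le1+Cs^2$. By homogeneity,
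$$g(t\xi+sv)\le t+C\qquad\text{for }|s|\le\sqrt t .$$

Apply Proposition 3 with $M=\lfloor t^{1/16}\rfloor$, $x=[t\xi]$ and $y_i=[iv]$. Since $N\le\sqrt t$ and $g(x)\ge t-d\mu$, one of the points $y=x\pm y_i$ satisfies
$$h(y)\ge t+c'\log t,\qquad g(y)\le t+C,\qquad|y-t\xi|\le C\sqrt t,$$
with a constant $c'>0$.

Put $u_t=(1-\varepsilon t^{-1}\log t)\,y$, so that $u_t/t\to\xi$. If $\varepsilon>0$ is a small constant and $t$ is large, then
$$h([u_t])\ge h(y)-\mu(C\varepsilon\log t+d)>t,$$
so $u_t\notin G(t)$. On the other hand, $g(u_t)\le t+C-\varepsilon\log t$. Since $g$ is Lipschitz, the distance bound follows. $\square$
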